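\documentclass[prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On Full Chaos and Broken Time Reversal in a Smooth Potential Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian unitary ensemble is expected to describe quantum systems whose classical motion is fully chaotic and has no time reversal symmetry, apparent or hidden. For a particle in a smooth planar well, Tomsovic, Ullmo, and Nagano approached these conditions numerically, and observed that the magnetic field which breaks the symmetry also tends to restore regular motion. We prove that both conditions can be met exactly, with the field prescribed in advance. Take a smooth well, an energy, and any nonzero smooth magnetic field, for example a uniform field of arbitrary strength. The potential can then be changed on a set of arbitrarily small area so that the flow on the entire energy surface is Bernoulli, has a positive Lyapunov exponent, and is reversed by no homeomorphism. The rotationally symmetric caps used in zero field constructions cannot work in a field of one sign. We replace them by soft square walls, along which marginal orbits oscillate.
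\end{abstract}

\pacs{05.45.Mt, 05.45.-a, 03.65.Sq}
\maketitle

Random matrix theory assigns the spectral fluctuations of a complex quantum system to one of a few ensembles, and symmetry alone decides among them~\cite{dyson}. For a spinless particle the deciding symmetry is time reversal. According to the conjecture of Bohigas, Giannoni, and Schmit~\cite{bgs}, fully chaotic classical motion leads to the Gaussian orthogonal ensemble if this symmetry is present, and to the unitary ensemble (GUE) if it is not. Robnik and Berry showed that a magnetic field does not settle the matter, because any surviving antiunitary symmetry restores the orthogonal statistics~\cite{rb}. A model for the GUE should therefore be chaotic on the whole energy surface, and should have no symmetry that reverses the motion.

Both properties are hard to secure in a smooth well. Even the $x^2y^2$ potential has stable orbits~\cite{dr}. Tomsovic, Ullmo, and Nagano~\cite{tun} noted the lack of any simple, smooth, closed potential proved to be fully chaotic. They gave coupled quartic oscillators in a nonuniform field whose computed number variance is close to that of the GUE. The phase space of that system retains regular regions, and they found that the field tends to regularize the motion.

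The rigorous results known to us concern other settings. There are hyperbolic magnetic billiards~\cite{billiards}, but softening a wall can create stable islands~\cite{trk}. Weak fields on negatively curved surfaces give Anosov flows~\cite{anosov}. At zero field, there are ergodic potentials on the torus~\cite{dl} and Bernoulli geodesic flows on spheres~\cite{donnay,bg,bgr}, recently even with positive curvature~\cite{cy}. Here we treat a particle in the Euclidean plane,
\begin{equation}
\label{ham}
H=\tfrac12|p-A(q)|^2+V(q),\qquad B=\partial_xA_y-\partial_yA_x ,
\end{equation}
and we allow ourselves no freedom in the field.

\medskip\noindent
{\bf Theorem.} {\it Let $V_0$ be a smooth potential tending to infinity, and $E$ a regular value for which the well $\{V_0\le E\}$ is a topological disc. Let $B$ be any smooth field that does not vanish identically in the well. For every $\varepsilon>0$ there is a smooth potential $V$, equal to $V_0$ outside a compact set of area less than $\varepsilon$ and with $|V-V_0|$ bounded independently of $\varepsilon$, such that $\Sigma=\{H=E\}$ is a compact regular energy surface and:

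(i) the flow $\phi_t$ on $\Sigma$ is Bernoulli, hence ergodic and mixing, for the microcanonical measure, and has a positive Lyapunov exponent almost everywhere;

(ii) no homeomorphism $R$ of $\Sigma$ satisfies $R\phi_t=\phi_{-t}R$ for all $t$.}
\medskip

Part (ii) excludes false time reversal breaking. An antiunitary symmetry composed of complex conjugation, gauge transformations, and changes of coordinates would give such an $R$, as would any other with a continuous classical limit on $\Sigma$.

Several ideas in the proof are borrowed. We use invariant cones~\cite{woj}, and Donnay's device of separating dispersing from focusing regions by a marginal closed orbit~\cite{donnay}. Burns and Gerber showed that this device survives perturbations which keep the orbit marginal~\cite{bg}, and Chen and Yang tune a parameter to obtain such an orbit~\cite{cy}. Donnay and Pugh used many small caps with a finite horizon~\cite{dp}. What we add is a scatterer that tolerates a magnetic field, the confining wall made from it, and the exclusion of hidden reversal.

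With $F=2(E-V)$ and $v=p-A$, the motion on $\Sigma$ is
\begin{equation}
\label{eom}
\dot q=v,\qquad \dot v=\tfrac12\nabla F+B\,v\times\hat z,\qquad |v|^2=F .
\end{equation}
Two operations preserve the orbits and change only the time along them. One is the scaling $(F,B)\to(n^2F,nB)$ with a constant $n>0$. The other is a conformal change of coordinate $q=\Psi(\zeta)$, which multiplies both $F$ and $B$ by $|\Psi'|^2$. For a variation $(\delta q,\delta v)$ tangent to $\Sigma$, put
\begin{equation}
J=v\times\delta q,\qquad Q=J\dot J/F .
\end{equation}
Where $F>0$, the quantities $J$ and $\dot J/F$ are canonical coordinates on the plane of variations modulo the flow direction. The form $Q$ is conformally invariant, and scaling multiplies it by a positive constant. The cone ${\cal C}=\{Q\ge0\}$ describes diverging bundles of orbits. For $B=0$, the Jacobi equation of the metric $F|dq|^2$ gives
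\begin{equation}
\label{qdot}
\dot Q=\dot J^2/F+\tfrac12J^2\,\nabla^2\ln F .
\end{equation}
In general, $\dot Q$ is a quadratic form in $(J,\dot J)$ that depends continuously on $v$, $B$, $\nabla B$, and the derivatives of $F$ up to second order.

The natural first attempt is to use Donnay's caps, which are rotationally symmetric and are bounded by a circle that is an orbit in both senses. Suppose that $F>0$ and $B>0$ are radial on a disc, and let $\Phi'=rB$. The conserved quantity $q\times v+\Phi(r)$ lies between $M_-$ and $M_+$, where $M_\pm=\Phi\pm r\sqrt F$. A counterclockwise circular orbit of radius $r_1$ requires $M_+'(r_1)=0$, and then $M_-'(r_1)=2r_1B>0$. Since $M_-'(0)<0$, the minimum of $M_-$ on $[0,r_1]$ is attained only in the interior. All orbits near that minimum are trapped, and they have positive measure. The same happens for $B<0$ with the senses exchanged, so such caps fail in any uniform field.

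The remedy is a marginal orbit that retraces itself, so that there are not two senses to be kept marginal at once. We obtain it from a soft square. Let $w=x+iy$, $\sigma=|x|-\pi/2$, and $s=|y|-\pi/2$, so that the open square is $\sigma,s<0$. Choose a smooth radial function $\psi$ equal to $-\ln|w|+{\rm const}$ for $|w|\le1$ and to $0$ for $|w|\ge3/2$, with $\nabla^2\psi>0$ in between. Let $\vartheta$ be a radial cutoff rising from $0$ at $|w|=1.1$ to $1$ at $|w|=1.4$. For $k=2$ or $4$, set
\begin{equation}
u=k\psi+\kappa\,\vartheta\cos^3x\cos^3y .
\end{equation}
The Laplacian of $\cos^3x\cos^3y$ is $6\cos^3x\cos^3y\,(\tan^2x+\tan^2y-1)$, which is positive in the open square for $|w|>1$. We can therefore fix $\kappa>0$ so small that $\nabla^2u>0$ throughout that region.

The wall profile is $W(s)=cs^3+32s^4$, with $c>0$. Let $\tau(h)$ be the time spent in $s>0$ by the motion $\dot s^2+W(s)=h$. We need two facts:
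\begin{equation}
\label{tau}
\tau'(h)\le0,\qquad \tau(h)\le2\quad\hbox{for } h\ge\tfrac12 .
\end{equation}
For the first, the substitution $\sqrt W=\sqrt h\sin\varphi$ gives $\tau=2\int_0^{\pi/2}d\varphi/(\sqrt W)'$. The function $\sqrt W$ is convex, because $2WW''-W'^2$ is a polynomial with positive coefficients. For the second, convexity of $W$ gives $\tau\le4s_h/\sqrt h$, where $s_h\le(h/32)^{1/4}$ is the turning point.

Let $\chi(s)$ rise smoothly from $0$ at $s=-2$ to $1$ at $s=-1$. Put $\chi_a(s)=\chi(s/a)$ for small $a>0$, and let $\chi_0$ be the unit step. Our building block is
\begin{equation}
\label{block}
f_a=1-\chi_a(\sigma)W(\sigma)-\chi_a(s)W(s)+[1-\chi_a(\sigma)][1-\chi_a(s)](e^u-1).
\end{equation}
It is smooth away from $w=0$ for $a>0$, and its zero set is a regular curve around the square. Both $W$ and $e^u-1$ vanish to third order on the sides, so $f_0$ is $C^2$ and $f_a\to f_0$ in $C^2$. Inside the square $f_0=e^u$, and outside it $f_0$ is separable. When $F=f_a$ and $B=0$, each of the four sides carries a {\it side orbit}, which runs back and forth along it. For $a=0$ its period is $T=2\pi+2\tau(1)$. This depends continuously on $c$ and lies in $[2\pi,2\pi+4]$, so we can fix $c$ by
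\begin{equation}
\label{match}
cT=\tfrac83\kappa .
\end{equation}

We now place the blocks in the well. Let $\Psi$ map a disc of radius slightly greater than one conformally onto the open well. The radius is taken so close to one that the image of the unit disc misses an area less than $\varepsilon/3$, and contains a point where $B\ne0$. Use the coordinate $Z$ defined by $q=\Psi(Z/N)$, with $N$ a large integer. The {\it rim} is the block with $k=2$ and $w=(Z/N)^N$. An {\it impurity} centered at $Z_j$ is the block with $k=4$ and $w=1/(Z-Z_j)$. To each block we attach the factor $C_k|w|^kf_a(w)$, with $C_k$ chosen to make it equal to $1$ for $|w|\le1$. Let $G$ be the product of all these factors, and define
\begin{equation}
\label{pot}
E-V=(E-V_0)\,G\qquad\hbox{for } |Z|\le N+2 .
\end{equation}
Each impurity contains a classically forbidden hole, and the region beyond the rim is forbidden as well. In these regions only the sign of $E-V$ matters. We make $V$ smooth and greater than $E$ there, with $V-V_0$ bounded, and join it to $V_0$ just outside the original well.

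The centers are to obey three rules:
\begin{itemize}
\item $|Z_i-Z_j|\ge1.7$ for $i\ne j$;
\item $|Z_j|\le N-0.7$;
\item every straight segment of length $L$ in $|Z|\le N$ passes within $0.95$ of a center.
\end{itemize}
Here $L$ is independent of $N$. To arrange this, draw concentric circles a large distance $\ell$ apart. Join neighboring circles by equally spaced spokes a distance of order $\ell$ apart, their number in each ring being a power of two. Let the outermost spokes end at $|Z|=N-0.7$. Place centers at the origin, at the junctions and ends, and along each edge at spacings between $1.7$ and $1.8$. The discs of radius $0.95$ then cut $|Z|\le N$ into cells of diameter $O(\ell)$, which gives the third rule. There are $O(N^2/\ell)$ centers, so a fixed large $\ell$ makes the total modified area less than $\varepsilon$. The first two rules ensure that wherever one block has $|w|\ge3/2$, all the other factors equal $1$. They also bound $G$ independently of $\ell$ and $N$.

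In the $Z$ plane, after scaling, the system is
\begin{equation}
\label{scaled}
F=mG,\qquad m=2(E-V_0)|\Psi'|^2,\qquad B_Z=B|\Psi'|^2/N .
\end{equation}
We use the time of this system until the end of the proof of ergodicity. The function $m$ is bounded above and below by positive constants. Its derivatives are $O(1/N)$, as are $B_Z$ and its derivatives. Also $|dw/dZ|^2=|w|^k[1+O(1/N)]$ for each block. Near the sides of a block, in the coordinate $w$, the system is therefore a smooth $O(1/N)$ perturbation of $F=f_a$, $B=0$, up to scaling.

Set $a=0$, move the origin to any accessible point, and let $N\to\infty$ along a subsequence. We call the local limits {\it reference systems}. They have $B=0$ and constant $m$. They consist of impurities in a plane, or in a half plane bounded by a straight periodic rim, and they obey the three rules. They form a compact family under local convergence. For $a$ small and $N$ then large, the true system is, on any disc of fixed radius, as close as we wish to a reference system, with $F$ close in $C^2$ and $B_Z$ small in $C^1$. The flows are then $C^1$ close over bounded times.

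Call the {\it floor} the set of points lying in the open square of every block. On the floor let ${\cal K}=\nabla^2\ln G$, evaluated at $a=0$. It is nonnegative, it is positive wherever some block has $|w|>1$, and it tends to zero at the edge of the floor.

\medskip\noindent
{\bf Lemma 1.} {\it In a reference system, $Q$ does not decrease along an orbit segment whose ends lie on the floor. It increases strictly, for every nonzero variation, if the segment has positive duration and meets $\{{\cal K}>0\}$. Every orbit other than a side orbit meets $\{{\cal K}>0\}$.}
\medskip

{\it Proof.} On the floor, Eq.~(\ref{qdot}) applies. An excursion off the floor takes place outside the square of one block, where $x$ and $y$ move independently with energies $h_x+h_y=1$. Each alternates free flights with visits to a wall. Say $h_x\ge1/2$, so that the visits of $x$ last at most $2$. If $h_y>0$, each free flight of $y$ lasts at least $\pi$, and during it the orbit enters the open square. If $h_y=0$, the orbit either enters the open square or is a side orbit. Thus all other excursions are finite.

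At both ends of an excursion $F=1$ and $\nabla F=0$, so $v\cdot\delta v=0$ and $Q=\delta x\,\delta\dot x+\delta y\,\delta\dot y$. Neither term decreases in free flight. A complete visit to a wall acts by
\begin{equation}
\label{wall}
(\delta x,\delta\dot x)\mapsto-\bigl(\delta x-2h\tau'(h)\,\delta\dot x,\ \delta\dot x\bigr),
\end{equation}
as one sees by varying the times of entry and exit. By Eq.~(\ref{tau}), this does not decrease the corresponding term either.

An orbit returning from an excursion immediately meets $\{{\cal K}>0\}$. An orbit that stayed on the floor and avoided this set would be a straight line in the region $G=1$, contrary to the third rule. $\square$

\medskip
Orbits can linger near a side for arbitrarily long times, so closeness over bounded times is not enough. The next lemma controls these passages. For $z=(z_1,z_2)$ define the weighted size $\nu(z)=(z_1^6+z_2^4)^{1/12}$ and the sectors
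\[
S'=\{z\ne0:z_2^2\le-\tfrac56z_1^3\}\ \subset\ S=\{z\ne0:z_2^2\le-z_1^3\}.
\]

\medskip\noindent
{\bf Lemma 2.} {\it There are constants $\eta>0$ and $C>2$ with the following property. Let $P$ be a $C^1$ diffeomorphism near $0$ with $P(0)=0$, such that on $\nu\le\rho$, for some $\rho\le\eta$,
\begin{equation}
\label{cusp}
DP=\begin{pmatrix}1+e_1\nu&1+e_2\\-2z_1+e_3\nu^2&1+e_4\nu\end{pmatrix},\qquad|e_i|\le\eta .
\end{equation}
Then, for $0<\nu(z)\le\rho/C$:

(a) one step of $P^{\pm1}$ changes $\nu$ by a factor less than $2$, and takes $S'$ into $S$;

(b) $z$ has a forward and a backward iterate in $S'$, possibly $z$ itself, and until they are reached $\nu$ stays within a factor $C$ of $\nu(z)$;

(c) some forward or backward iterate has $\nu\ge2\nu(z)$;

(d) if $z$ and $P^nz$ lie in $S$, with $n\ge1$ and $\nu\le\rho/C$ in between, the entries of $DP^n(z)$ are nonzero and have a common sign.}
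\medskip

{\it Proof.} Put $h=\nu(z)$ and rescale the coordinates by $(h^2,h^3)$. By Eq.~(\ref{cusp}) and $P(0)=0$, the map becomes ${\rm id}+h[X+O(\eta)]$ in $C^1$ on bounded sets, where $X=(z_2,-z_1^2)$. This gives (a). It also shows, by the usual estimate for Euler's method, that $P^n$ is $C^1$ close to the flow of $X$ at time $nh$, as long as that time and the orbit stay bounded. The error tends to zero with $\eta$.

The flow conserves $I=z_2^2/2+z_1^3/3$. Its nonzero orbits with $I\le0$ lie in the interior of $S'$. Those with $I>0$ arrive from $z_1=-\infty$ inside $S'$, turn at a positive $z_1$, and go back. Every nonzero orbit is unbounded in at least one time direction. Compactness of $\{\nu=1\}$ now gives (b) and (c).

On $S$ we have $-2z_1\ge1.7\nu^2$, so $DP$ has positive entries there. For (d) it remains to treat a stretch from a point $z\in S$ with $Pz\notin S$ to the first return to $S$. Along the flow, $z_2^2+z_1^3$ has derivative $z_1^2z_2$. Hence there is a single exit point from $S$ on $\{\nu=1\}$, and its orbit crosses the boundary of $S$ transversally on leaving and on returning. The stretch follows this orbit. While $z_1<0$, the linearized flow has positive entries. Across $z_1\ge0$ it has the form of Eq.~(\ref{wall}) with $\tau'<0$, since the time spent there is proportional to $I^{-1/6}$. The product of the three factors has negative entries, and so does the nearby matrix of the stretch. $\square$

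\medskip
To apply the lemma to the side $y=\pi/2$, take the section $x=0$, $\dot x>0$, with coordinates $z=(4\kappa Ts,\,4\kappa T^2\dot s)$, and let $P$ be the return map. The other sides are treated alike. We also make one adjustment per side, adding to $f_a$ a term $\mu s\beta$. Here $\beta\ge0$ is a fixed bump function, positive at the midpoint of the side and supported close to it.

\medskip\noindent
{\bf Lemma 3.} {\it There is a $\rho>0$ such that Eq.~(\ref{cusp}) holds on $\nu\le\rho$, with $|e_i|\le\eta/2$, for $F=f_a$, $B=0$ and all small $a\ge0$. For fixed small $a>0$ and large $N$, one can choose $\mu=O(1/N)$ for each side so that the true return map satisfies the hypotheses of Lemma 2 with this $\rho$, after an affine change of $z$ within $O(1/N)$ of the identity.}
\medskip

{\it Proof.} Near the side write $f_a=1-\chi_a(\sigma)W(\sigma)-Y(x,s)$. The $j$th derivative of $\chi_a(s)$ is $O(|s|^{-j})$, and $e^u-1$ vanishes to third order in each of $\sigma$ and $s$. Hence
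\[
\partial_x^i\partial_s^jY=O(|s|^{3-j}),\qquad i+j\le3,
\]
uniformly in $a$ (almost everywhere if $a=0$). During one circuit, $s$ changes by $O(\nu^3)$ and $x$ departs from the side orbit $x_a(t)$ by $O(\nu^6)$. For a unit initial variation, $\delta x$ and the variation of the return time are $O(\nu^3)$, and they affect $(\delta s,\delta\dot s)$ only at order $\nu^6$.

Up to $O(\nu^3)$, the derivative of the return map in $(s,\dot s)$ is thus the monodromy matrix of $\delta\ddot s=-\frac12Y_{ss}(x_a(t),s)\,\delta s$ over the period $T_a=T+O(a)$, with $s$ frozen. Since $Y_{ss}=O(\nu^2)$, its diagonal entries are $1+O(\nu^2)$ and its upper right entry is $T_a+O(\nu^2)$. The lower left entry is $-\frac12\int Y_{ss}\,dt+O(\nu^4)$.

The orbit crosses the square twice, and $\int_{-\pi/2}^{\pi/2}\cos^3x\,dx=4/3$. The cubic terms of $\int Y\,dt$ are therefore
\[
\chi_a(s)\,cT_as^3+[1-\chi_a(s)]\,[\tfrac83\kappa+O(a)]\,s^3 .
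\]
By Eq.~(\ref{match}) the cutoff cancels at leading order, and $\int Y_{ss}\,dt=16\kappa s+O(a|s|+s^2)$. In the coordinates $z$, this is Eq.~(\ref{cusp}) with $e_i=O(a+\nu)$, which proves the first statement.

Now fix $a>0$, so that $P$ is smooth and $Y=W(s)$ near $s=0$. Consider the three equations
\[
P_2(z)=z_2,\qquad P_1(z)=z_1,\qquad {\rm tr}\,DP(z)=2
\]
for $(\mu,z_2,z_1)$. For $F=f_a$, $B=0$ they hold at the origin, and their Jacobian there is triangular with nonzero diagonal. Indeed, to first order $P_2-z_2$ depends only on $\mu$, through the impulse $\frac12\mu\int\beta\,dt$. Next, $P_1-z_1$ does not depend on $z_1$, and has $z_2$ derivative $T_a/T$. Finally, the trace is $2-3cT_a^2s+O(s^2)$ at $\mu=z_2=0$. The implicit function theorem gives a solution of size $O(1/N)$ for the true system, uniformly over the sides.

At this fixed point $DP$ has determinant $1$ and trace $2$, and is close to the unperturbed Jordan block. An affine change of coordinates within $O(1/N)$ of the identity moves the point to $0$ and restores that block exactly. The true and unperturbed maps then agree to first order at $0$ and differ by $O(1/N)$ in $C^2$. Their derivatives differ by $O(|z|/N)=O(\nu^2/N)$, which proves the second statement. $\square$

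\medskip
We make these adjustments, and from now on call the resulting closed orbits the side orbits of the true system. There are finitely many of them.

\medskip\noindent
{\bf Proposition.} {\it If $a>0$ is small and $N$ is then large, there is an open set $U\subset\Sigma$, on which $\dot Q$ is positive definite, with two properties. Between any two visits of an orbit to $U$, the linearized flow maps ${\cal C}$ strictly into itself. Every orbit other than a side orbit visits $U$.}
\medskip

{\it Proof.} We first fix constants using the reference systems. On the section $\partial_xf_0=0$, and energy conservation gives
\[
{\cal C}=\{\delta s\,(\delta\dot s-e\,\delta s)\ge0\},\qquad e=\dot s\,\partial_sf_0/(2f_0)=O(\nu^7).
\]
On $S$ the lower left entry of Eq.~(\ref{cusp}) is at least $\nu^2$. For small $\nu$, one step of $P$ from a point of $S$ therefore maps ${\cal C}$ strictly into ${\cal C}_0=\{\delta z_1\delta z_2\ge0\}$, and maps ${\cal C}_0$ strictly into ${\cal C}$. Choose $r$ so that this holds for $\nu\le r$, with $8C^3r\le\rho$.

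The {\it gate} of a side is the set $S'\cap\{r/(4C)\le\nu\le8C^2r\}$. Its {\it tube} is the set swept out by $\{\nu\le r\}$ during one circuit. We take $r$ so small that the tube and gate of one side are disjoint from those of any other. A crossing of a section is {\it deep} if $\nu<r/(8C)$.

There are $d>0$ and $t_1$ such that the gates lie over $\{{\cal K}>2d\}$, and such that every reference orbit segment of duration $t_1$ either meets $\{{\cal K}>2d\}$ or crosses a section at $\nu<r/(16C)$. Otherwise compactness would produce a complete reference orbit that is not a side orbit and avoids $\{{\cal K}>0\}$, contrary to Lemma 1. Choose $t_0>0$ so that a segment of duration $2t_0$ starting over $\{{\cal K}\ge d/2\}$ stays over $\{{\cal K}\ge d/4\}$. By Lemma 1, segments with duration between $t_0$ and $3t_1$ and ends over $\{{\cal K}\ge d/2\}$ map ${\cal C}$ strictly into itself. By compactness they do so with a uniform margin.

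These are all strict conditions on compact sets. Enlarging $t_1$ slightly, we obtain the following for the true system when $a$ is small and $N$ is then large.
\begin{enumerate}
\item A segment of duration $t_1$ without a deep crossing meets $\{{\cal K}>d\}$, and the gates lie over this set.
\item A segment of duration at most $2t_1$ with ends over $\{{\cal K}>d\}$ maps ${\cal C}$ strictly into itself. For durations below $t_0$ this holds because $\dot Q$ is positive definite along the segment.
\item The one step inclusions between ${\cal C}$ and ${\cal C}_0$ hold on $S\cap\{r/(8C)\le\nu\le r\}$.
\end{enumerate}
Let $U$ be the set of points over $\{{\cal K}>d\}$ that lie in no tube.

Consider a segment with ends in $U$. Any deep crossing belongs to a maximal run of successive crossings with $\nu\le r/2$. The run lies in a tube, so it is contained in the segment. By Lemma 2(a), its first and last points have $\nu>r/4$. Apply Lemma 2(b) forward from the first and backward from the last. This gives two gate points $z$ and $z'=P^nz$ in the run, with all its deep crossings between them. Both $Pz$ and $P^{-1}z'$ lie in $S$. The first step takes ${\cal C}$ into ${\cal C}_0$, the middle steps preserve ${\cal C}_0$ by Lemma 2(d), and the last step takes ${\cal C}_0$ strictly into ${\cal C}$.

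After removing these passages we are left with pieces that have no deep crossing and have their ends over $\{{\cal K}>d\}$. By item 1 they can be cut into segments to which item 2 applies. This proves the first property.

An orbit that meets no tube visits $U$, by item 1. If an orbit other than a side orbit meets a tube, repeated use of Lemma 2(c), with 2(a), gives a crossing with $4Cr\le\nu<8Cr$. Lemma 2(b) then gives a gate point with $\nu\ge4r$, and this point lies in $U$. $\square$

\medskip
To pass to ergodicity we use a theorem of Katok and Burns (Ref.~\cite{kb}, Sec.~4). Consider a smooth contact flow on a closed three dimensional manifold. Let $Q$ be a continuous indefinite quadratic form on the contact planes over a connected open set $U'$, which does not decrease between visits to $U'$. Suppose that for almost every point of $U'$, and all vectors $\xi$ there, $Q$ gains at least a fixed multiple of $\|\xi\|^2$ by some later visit, and has gained as much since some earlier one. Then $U'$ lies, up to measure zero, in one ergodic component, on which the transverse Lyapunov exponents are nonzero.

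Our flow becomes a contact flow after a change of time, whatever the strength of $B$, because the holes can carry compensating flux. Split $B_Z$ by a partition of unity into pieces supported in discs of radius $O(L)$, with bounded overlap and each containing a hole. Subtract from each piece a bump of the same flux supported in its hole. The difference is the curl of a vector potential of size $O(1/N)$ supported in that disc. The sum $\tilde A$ of these potentials is $O(1/N)$, and its curl is $B_Z$ on the accessible region. For a constant $b>0$, the form
\[
\alpha=(v+\tilde A)\cdot dq+b\,d(v\cdot\nabla F)
\]
is a primitive of the symplectic form on $\Sigma$. Its value on the flow direction is
\[
|v|^2+\tfrac12b|\nabla F|^2+b\,v_iv_j\partial_i\partial_jF+O(1/N).
\]
The Hessian of $F$ is bounded, and $|v|^2+|\nabla F|^2$ is bounded below on $\Sigma$, both uniformly in $N$. The value is therefore positive for small $b$ and large $N$, so $\alpha$ is a contact form.

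In the coordinates $(J,\dot J/F)$, the linearized flow between visits to $U$ has determinant one and entries $m_{ij}$ of a common sign. The change in $Q$ is then the quadratic form with matrix
\[
\begin{pmatrix}m_{11}m_{21}&m_{12}m_{21}\\ m_{12}m_{21}&m_{12}m_{22}\end{pmatrix}.
\]
This has positive trace and determinant $m_{12}m_{21}>0$, so $Q$ increases. Let $U'$ be a ball whose closure lies in $U$. Positivity of $\dot Q$ gives a uniform gain over a short time before and after each point of $U'$, and almost every point returns in both directions. The theorem of Katok and Burns thus applies to every such ball.

The images of these balls under the flow cover $\Sigma$ minus the side orbits. This set is connected, being the complement of finitely many circles in a connected three dimensional manifold. The flow is therefore ergodic, with a positive Lyapunov exponent, and has positive entropy by Pesin's formula. These properties are unchanged by smooth changes of time, and we now return to the physical time.

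It remains to obtain the Bernoulli property and to exclude hidden reversal. For large $N$ there is a small disc $D$ inside an impurity, on the floor and away from the sides, on which $B\ne0$. All of the above persists under sufficiently small smooth changes of $V$ supported in $\bar D$. Every closed orbit other than a side orbit visits $U$, and so is hyperbolic.

\medskip\noindent
{\bf Lemma 4.} {\it For a generic such change, the period of any closed orbit passing over $D$ is incommensurate with that of every other closed orbit.}
\medskip

{\it Proof.} Hyperbolic closed orbits continue uniquely under perturbation, and countably many local continuations account for all of them. The side orbits do not move. By Baire's theorem, it suffices to show that a given rational ratio between the periods of two distinct orbits $\gamma$ and $\gamma'$, with $\gamma$ passing over $D$, can be destroyed by an arbitrarily small change.

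By Eq.~(\ref{eom}), an orbit with left normal $n$ has curvature
\[
\partial_nF/(2F)-B/\sqrt F .
\]
Two passages through a point of $D$ with different velocities either cross transversally or are oppositely directed. In the second case the two curves have different curvatures, because $B\ne0$. Their intersections in the plane are therefore isolated. Hence $\gamma$ has an arc in $D$ that is met neither by $\gamma'$ nor by the rest of $\gamma$. Increase $F$ slightly along part of this arc, adjusting $\partial_nF$ to keep the curvature unchanged. This can be done in a thin neighborhood that avoids the other passages. The curve $\gamma$ remains an orbit and its period decreases, while $\gamma'$ is unaffected. $\square$

\medskip
Fix such a $V$. We use the following result of Lima and Sarig~\cite{ls} and of Ledrappier, Lima, and Sarig~\cite{lls}, applied to the geometric potential. Suppose that a smooth flow without rest points on a closed three dimensional manifold preserves an ergodic volume of positive entropy. Then there is a suspension flow over an irreducible countable Markov shift, with a fully supported invariant measure, and a continuous time preserving map that carries this measure to the volume. Only finitely many closed symbolic orbits project onto any one closed orbit. The flow is Bernoulli unless all symbolic periods are integer multiples of a single number.

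Choose a cylinder of the suspension that projects over $D$. Infinitely many closed symbolic orbits pass through it, and they project onto infinitely many closed orbits. By Lemma 4 their periods are incommensurate. This completes the proof of (i).

For (ii), take three words $\omega_1,\omega_2,\omega_3$, each leading from this cylinder back to it, whose periodic repetitions project onto distinct orbits $\gamma_1,\gamma_2,\gamma_3$. Let $\gamma^{(n)}$ be the closed orbit coded by $\omega_1^n\omega_2^n\omega_3^n$. It consists of three consecutive arcs, and the midpoint of the $i$th arc approaches $\gamma_i$ as $n\to\infty$.

The limit points of the $i$th arc form a compact set, made of $\gamma_i$ and halves of two connecting orbits. A connecting orbit is asymptotic to two different closed orbits, so it meets none of the $\gamma_j$. There is consequently a $d_0>0$ such that, for large $n$, only the $i$th arc comes within $d_0$ of $\gamma_i$. In particular, the three arcs go around $\gamma^{(n)}$ exactly once.

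Suppose that $R$ reverses the flow. It maps closed orbits to closed orbits of the same period. By Lemma 4 it maps each of $\gamma_1,\gamma_2,\gamma_3$ and $\gamma^{(n)}$ onto itself. By continuity, for large $n$ it sends the midpoint of the $i$th arc to within $d_0$ of $\gamma_i$, and hence into the same arc. It thus preserves the cyclic order of three points of $\gamma^{(n)}$. But $R$ reverses the orientation of $\gamma^{(n)}$, a contradiction. This proves the theorem. $\square$

\medskip
The construction also covers the oscillators of Ref.~\cite{tun}. After completing the square, their Hamiltonian has the form of Eq.~(\ref{ham}), with a quartic $V_0$ and $B\propto xy/r$. Whenever $V_0$ is positive away from the origin, its well is star shaped. The field is not smooth at the origin, but the choice $\Psi(0)=0$ puts that point inside the central hole. By homogeneity, $B_Z$ and its derivatives are still $O(1/N)$ on the accessible region, which is all that the proof requires.

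In conclusion, the regularizing effect of a magnetic field can always be overcome by the potential. Any smooth field that is nonzero in the well is compatible with a smooth confined system that is fully chaotic and has no continuous time reversal symmetry, and the potential need be altered only on a set of small area. The result has limits. The potential is considerably more intricate than a quartic, and it is tuned to one energy, so the scaling property of homogeneous oscillators is lost. We have established the classical hypotheses under which GUE fluctuations are conjectured, and not the fluctuations themselves.

\end{document}
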